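\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Finite group actions on generic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed oriented manifold of dimension $2d\geq 6$. We prove that if the cup product form on $H^2(X;\ZZ)$ is chosen at random among the forms of rank $r$, and the other Betti numbers of $X$ are not too large, then with probability at least $1-2^{-\epsilon r^d}$ no finite group with more than two elements acts effectively on $X$. If $2d\geq 8$ and the products involving $H^3(X;\ZZ)$ are also chosen at random, then with the same probability $X$ has no nontrivial homeomorphism of finite order. The bounds on the probability and on the total Betti number are optimal up to the value of the constants. This answers, in even dimensions and in the formulation of Puppe, the question of Raymond and Schultz of whether a manifold chosen at random has little symmetry. The proof combines localization in equivariant cohomology with Ekedahl's sieve.
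\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Raymond and Schultz asked for a precise version of the belief that a manifold chosen at random has very little symmetry \cite[p.~260]{BH}. Puppe \cite{P1,P2} proposed to take the cup product as the random parameter, and obtained partial results in dimension six. In this paper we prove such a statement in all even dimensions from six on.

Unless we specify otherwise, manifolds are closed, connected, oriented and topological, and actions are continuous. A manifold is {\bf asymmetric} if no nontrivial finite group acts effectively on it. We fix an integer $d\geq 3$ and put
$$e=[d/2],\qquad\qquad \epsilon=\frac{1}{(3d+3)\,d!\,21^d}.$$

For a commutative ring $R$, let $S_r(R)$ be the module of symmetric $d$-linear forms on $R^r$. A form $f$ is given by its values $f_{i_1\dots i_d}$ on the vectors of the standard basis. We call $f$ {\bf square free} if $f_{i_1\dots i_d}=0$ whenever two indices coincide. An {\bf admissible lattice} is a subgroup $\Lambda\subseteq S_r(\ZZ)$ containing all square free forms. The {\bf upper density} of a subset $\mathcal A\subseteq\Lambda$ is
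$$\limsup_{T\to\infty}\frac{\sharp\{f\in\mathcal A\mid |f|\leq T\}}{\sharp\{f\in\Lambda\mid |f|\leq T\}},
\qquad\text{where } |f|=\max|f_{i_1\dots i_d}|.$$

A $2d$-manifold $X$ {\bf realizes} $f\in S_r(\ZZ)$ if there are classes $x_1,\dots,x_r\in H^2(X;\ZZ)$, which form part of a basis modulo torsion, such that
$$f_{i_1\dots i_d}=\la x_{i_1}\cdots x_{i_d},[X]\ra.$$
The realization is {\bf small} if for every prime $p$
\begin{equation}
\label{eq:small}
b_1(X;\FF_p)\leq\epsilon r,\qquad b_2(X;\FF_p)\leq(1+\epsilon)r,\qquad
\sum_jb_j(X;\FF_p)\leq\epsilon r^{e+1}.
\end{equation}

Our main result is the following.

\begin{theorem}
\label{thm:main}
For every large enough $r$ there is a set $\gG_r\subseteq S_r(\ZZ)$ with these properties.
\begin{enumerate}
\item For any admissible lattice $\Lambda$, the upper density of $\Lambda\setminus\gG_r$ is at most $2^{-\epsilon r^d}$.
\item Let $X$ be a small realization of a form in $\gG_r$. Then any finite group acting effectively on $X$ has at most two elements. If it has two, then its nontrivial element has degree $(-1)^d$ and acts as $-1$ on a subspace of $H^2(X;\QQ)$ of codimension at most $3r/10$.
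\end{enumerate}
\end{theorem}

The involution allowed in (2) resembles complex conjugation, and it does occur (see Subsection \ref{ss:consequences}). It disappears once cohomology of degree three is present.

Suppose that $d\geq 4$. Let $T_r(R)$ be the module of $(d-1)$-linear forms on $R^r$ which are symmetric in the first $d-3$ variables and alternating in the last two. We say that $X$ realizes $(f,g)\in S_r(\ZZ)\times T_r(\ZZ)$ if it realizes $f$ by means of classes $x_i$, and there are linearly independent classes $w_1,\dots,w_r\in H^3(X;\ZZ)$ such that
$$g_{i_1\dots i_{d-3}kl}=\la x_{i_1}\cdots x_{i_{d-3}}w_kw_l,[X]\ra.$$
Such a realization is small if (\ref{eq:small}) holds and $b_3(X;\QQ)\leq(1+\epsilon)r$.

\begin{theorem}
\label{thm:asymmetric}
Let $d\geq 4$ and let $r$ be large enough. There is a nonzero polynomial $Q$ on $T_r(\QQ)$ such that, if $f\in\gG_r$ and $Q(g)\neq 0$, then every small realization of $(f,g)$ is asymmetric.
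\end{theorem}

Hence, if $\Lambda$ is admissible and $\Lambda'\subseteq T_r(\ZZ)$ has finite index, the pairs in $\Lambda\times\Lambda'$ having a small realization which is not asymmetric form a set of upper density at most $2^{-\epsilon r^d}$.

The next theorem shows that small realizations exist for all the forms in a suitable lattice, as soon as $r$ is large.

\begin{theorem}
\label{thm:realization}
There is a constant $C$, depending only on $d$, such that the following holds for every $r$.
\begin{enumerate}
\item There is an admissible lattice $\Lambda_r$ of finite index in $S_r(\ZZ)$ all of whose elements are realized by smooth, simply connected and stably parallelizable manifolds $X$ with torsion free homology, $b_2(X)=r$ and $\sum_jb_j(X)\leq Cr^e$. If $d$ is even, these manifolds have no cohomology in odd degrees.
\item If $d\geq 4$, there is a subgroup $\Lambda_r'\subseteq T_r(\ZZ)$ of finite index such that all the elements of $\Lambda_r\times\Lambda_r'$ are realized by smooth, simply connected and stably parallelizable manifolds $X$ with torsion free homology, $b_2(X)=b_3(X)=r$ and $\sum_jb_j(X)\leq Cr^e$.
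\end{enumerate}
\end{theorem}

Finally, neither of the exponents in Theorem \ref{thm:main} can be improved.

\begin{theorem}
\label{thm:sharp}
There is a constant $C'$, depending only on $d$, with the following property. Suppose that either
\begin{enumerate}
\item $f\in 2\Lambda_r$ and $k=e$, or
\item $f\in S_r(\ZZ)$ is square free and $k=e+1$.
\end{enumerate}
Then $f$ is realized by a smooth simply connected manifold $X$, with $H_2(X;\ZZ)\simeq\ZZ^r$ and $\sum_jb_j(X;\FF_p)\leq C'r^k$ for every prime $p$, which has a nontrivial smooth involution acting trivially on $H^2(X;\ZZ)$.
\end{theorem}

By (1), the forms in $\Lambda_r$ for which the conclusion of Theorem \ref{thm:main} fails have upper density at least $2^{-r^d}$. In particular, one cannot obtain density one for a fixed large $r$. By (2), for a random square free form symmetries acting trivially on $H^2$ first appear when the total Betti number has order of magnitude $r^{e+1}$.

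\subsection{Some consequences of Theorems \ref{thm:main} and \ref{thm:asymmetric}}
\label{ss:consequences}
Let $\mathcal M$ be the class of smooth simply connected spin $6$-manifolds $X$ with $H^3(X;\ZZ)=0$. By Wall \cite{W1}, they are classified by their cubic form and their first Pontryagin class, and the cubic forms of rank $r$ which occur are the elements of
$$\mathcal R(r)=\{f\in S_r(\ZZ)\mid f(x,x,y)\equiv f(x,y,y)\bmod 2\text{ for all }x,y\}.$$
If $f$ is square free then $f(x,x,y)$ is always even, so $\mathcal R(r)$ is admissible. Theorem \ref{thm:main} with $d=3$ therefore gives the following.

\begin{corollary}
\label{cor:six}
Let $r$ be large enough. The set of $f\in\mathcal R(r)$ such that some manifold in $\mathcal M$ with cubic form $f$ has a nontrivial orientation preserving homeomorphism of finite order has upper density at most $2^{-\epsilon r^3}$. This remains true if one allows connected sums with up to $\epsilon r^2/4$ copies of $S^3\times S^3$.
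\end{corollary}

Olbermann \cite[Corollary 1.5]{O} constructed a conjugation on every $X\in\mathcal M$ in which all squares of classes of degree two are divisible by $2$. This covers all square free forms, so the involution in Theorem \ref{thm:main} cannot be excluded.

Since the inequalities (\ref{eq:small}) leave some room, the symmetries of any given manifold can be destroyed without changing its fundamental group.

\begin{corollary}
\label{cor:sum}
Let $M$ be a manifold of even dimension at least $8$. There is a smooth, simply connected and stably parallelizable manifold $X$ such that every manifold homotopy equivalent to $M\sharp X$ is asymmetric.
\end{corollary}
\begin{proof}
Take $r$ large, choose $(f,g)\in\Lambda_r\times\Lambda'_r$ with $f\in\gG_r$ and $Q(g)\neq0$, and let $X$ be given by Theorem \ref{thm:realization}. The numbers $b_j(M;\FF_p)$ are bounded independently of $p$. So if $r$ is large enough then any manifold homotopy equivalent to $M\sharp X$ is a small realization of $(f,g)$.
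\end{proof}

Thus, in each even dimension at least $8$, every finitely presented group is the fundamental group of a smooth asymmetric manifold, and every oriented bordism class contains a smooth simply connected asymmetric manifold.

\subsection{Some ingredients of the proof}
The central notion is that of a {\it special} form over a field. Roughly speaking, a form is special if it takes the same values on two large independent subspaces, or if two large subspaces annihilate each other, or if its restriction to a large subspace is a short sum of products of forms of low degree. The set $\gG_r$ consists of the integral forms which are special neither over $\QQ$ nor modulo any prime. We prove three facts.

{\it (a)} Special forms depend on far fewer parameters than general forms, and the parametrizations are defined over $\ZZ$. This allows us to bound the density of the forms which are special modulo {\it some} prime (Theorem \ref{thm:density}).

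{\it (b)} If $\ZZ/p$ acts effectively on a small realization of $f$ and fixes a large subspace of $H^2(X;\QQ)$, then $f$ is special modulo $p$ (Theorem \ref{thm:prime-order}). Localization expresses $f$ as a sum over the components of the fixed point set, and Smith theory bounds the length of the sum. Components of codimension two contribute too many parameters for a direct count. They are controlled instead by the fact that their dual classes have pairwise zero products.

{\it (c)} If $f$ is not special over $\QQ$, then every homeomorphism of finite order acts as $1$ or as $-1$ on most of $H^2(X;\QQ)$ (Lemma \ref{lemma:sign}).

\subsection{Relation to other work}
Our starting point was the theorem of Mundet i Riera \cite{M1} that a finite group acting smoothly and effectively on a manifold without odd cohomology has an abelian subgroup of bounded index, as Ghys had conjectured. That conjecture fails for general manifolds \cite{CPS1}; for its nilpotent version and later developments see \cite{CPS2,M2}. These results constrain large groups and say nothing about groups of prime order. Theorem \ref{thm:main} shows that on a generic manifold the whole group has order at most two.

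The closest earlier work is due to Puppe \cite{P1}, \cite[Theorem 3]{P2}. For the class $\mathcal M$ and $r\geq 6$ he proved that the forms allowing a cohomologically nontrivial orientation preserving action have density zero, and that so do those allowing actions of $\ZZ/p$ for infinitely many $p$. He also proved that, for each {\it fixed} prime $p$, the density of the forms allowing an orientation preserving action of $\ZZ/p$ tends to zero as $r\to\infty$. These statements give no bound for the union over all primes, which is what Corollary \ref{cor:six} provides. An extension by Olbermann to the range $b_3=o(b_2^{3/2})$ is reported in \cite[Remark 5]{P2}, and results in higher even dimensions are anticipated in \cite[Remark 6]{P2}. Both the notion of density and the idea of comparing a generic cohomology ring with that of a fixed point set are Puppe's. He compares them through the deformation theory of algebras, which we do not use.

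Asymmetric manifolds with nontrivial fundamental group go back to \cite{CRW}, and Schultz \cite{S} found them in all bordism classes. Raymond and Schultz also asked for simply connected examples; see \cite{AD,BK}. Puppe \cite{P1} gave simply connected $6$-manifolds without orientation preserving symmetries. Kreck \cite{K} gave non smoothable ones without actions having equivariant tubular neighborhoods.

Our results have two limitations. We prove nothing in odd dimensions. Also, as in \cite{P1}, the random parameter is the cup product and not a complete invariant of the manifold, although the conclusions hold for all small realizations at once.

\subsection{Conventions}
``Large enough'' means larger than a number depending only on $d$. We put
$$m=[r/20].$$
Except in Section \ref{s:constructions}, we assume that $r$ is large enough; in particular $m\geq r/21\geq\epsilon r$. The cohomology of a compact subset of a manifold is \v Cech cohomology.

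\subsection{Contents of the paper}
Section \ref{s:preliminaries} recalls what we need from Smith theory and from sieve theory. Sections \ref{s:special}, \ref{s:prime-order} and \ref{s:sign} prove {\it (a)}, {\it (b)} and {\it (c)} respectively. Section \ref{s:constructions} contains the proofs of Theorems \ref{thm:realization} and \ref{thm:sharp}. Theorems \ref{thm:main} and \ref{thm:asymmetric} are proved in Section \ref{s:proof-main}.

\section{Preliminaries}
\label{s:preliminaries}

\subsection{Equivariant cohomology}
Let $p$ be a prime and let $G=\ZZ/p$ act on an $n$-manifold $X$, with fixed point set $F$. We denote by $u$ a generator of $H^2(BG;\ZZ)$, and also its reduction modulo $p$, which generates $H^2(BG;\FF_p)$. The following facts can be found in \cite[Chap.~III, \S7, and Chap.~VII, \S1]{Br1}.

\begin{lemma}
\label{lemma:smith}
We have $\sum_j\dim H^j(F;\FF_p)\leq\sum_jb_j(X;\FF_p)$. The restriction map
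$$H^j_G(X;\FF_p)\to H^j_G(F;\FF_p)=H^j(F\times BG;\FF_p)$$
is an isomorphism for $j>n$.
\end{lemma}

In particular $F$ has finitely many connected components, and each of them is open in $F$. If $F'$ is one of them then, since $H^1(BG;\ZZ)=0$, K\"unneth's formula gives
\begin{equation}
\label{eq:kunneth}
H^2(F'\times BG;\ZZ)=H^2(F';\ZZ)\oplus(\ZZ/p)\,u.
\end{equation}

The top row of the spectral sequence of the Borel construction $X_G\to BG$ receives no differentials. The resulting edge morphism
$$\int\colon H^j_G(X;\FF_p)\to H^{j-n}(BG;\FF_p)$$
is $H^*(BG;\FF_p)$-linear. For $j=n$ it is restriction to $X$ followed by evaluation on $[X]$.

\subsection{Classes supported on closed subsets}

\begin{lemma}
\label{lemma:support}
Let $X$ be an $n$-manifold and let $F_1,\dots,F_c\subsetneq X$ be disjoint closed subsets. Take coefficients in $\FF_p$.
\begin{enumerate}
\item $H^n(F_i)=0$ for every $i$.
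\item Given linear maps $\lambda_i\colon H^{n-2}(F_i)\to\FF_p$, there are classes $y_i\in H^2(X)$ such that $y_iy_{i'}=0$ for $i\neq i'$ and
$$\lambda_i(z|_{F_i})=\la y_iz,[X]\ra\qquad\text{for every }z\in H^{n-2}(X).$$
\end{enumerate}
\end{lemma}
\begin{proof}
By duality \cite[Theorem VI.8.3]{Br2} we have $H^q(F_i)\simeq H_{n-q}(X,X\setminus F_i)$. Under this isomorphism the restriction $H^q(X)\to H^q(F_i)$ corresponds to the natural map $H_{n-q}(X)\to H_{n-q}(X,X\setminus F_i)$. Since $X$ is connected and $X\setminus F_i\neq\emptyset$, (1) follows.

Taking $q=n-2$ we may view $\lambda_i$ as an element of $H^2(X,X\setminus F_i)$. Its image $y_i\in H^2(X)$ satisfies the displayed formula. If $i\neq i'$ then $y_iy_{i'}$ comes from $H^4(X,(X\setminus F_i)\cup(X\setminus F_{i'}))=H^4(X,X)=0$.
\end{proof}

\subsection{Densities}
Let $\Lambda$ be an admissible lattice. The sets $\{f\in\Lambda\mid|f|\leq T\}$ consist of the lattice points in the dilates of a fixed convex body in $\Lambda\otimes\RR$. Hence a coset of a subgroup of index $k$ in $\Lambda$ has density $1/k$. To handle infinitely many primes we use Ekedahl's sieve \cite{E}, in the form given in \cite[Lemma 5.1]{Po}.

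\begin{theorem}[Ekedahl]
\label{thm:Ekedahl}
Let $P_1,P_2\in\ZZ[t_1,\dots,t_n]$ be nonzero polynomials which are coprime in $\QQ[t_1,\dots,t_n]$. The upper density of
$$\{a\in\ZZ^n\mid\text{some prime $p>M$ divides both $P_1(a)$ and $P_2(a)$}\}$$
tends to $0$ as $M\to\infty$.
\end{theorem}

Here density is measured with respect to cubes. Any convex body is contained in a cube, so the statement also holds for our density after choosing a basis of $\Lambda$.

\section{Special forms}
\label{s:special}

\subsection{Definition}
Let $U$ be a vector space over a field $k$, and let $0\leq j\leq d-2$. For any subset $J\subseteq\{1,\dots,d\}$ with $j$ elements, let $J'$ consist of its $[j/2]$ smallest elements, and let $J''=J\setminus J'$. A {\bf $j$-term} on $U$ is a $d$-linear map of the form
$$(v_1,\dots,v_d)\mapsto\sum_{|J|=j}\alpha\big((v_l)_{l\in J'}\big)\,\beta\big((v_l)_{l\in J''}\big)\prod_{l\notin J}a(v_l),$$
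where $a\in U^*$ and $\alpha,\beta$ are multilinear forms on $U$ in $[j/2]$ and $j-[j/2]$ variables respectively. (A form in no variables is a scalar.)

We say that $f\in S_r(k)$ is {\bf special} if there is a basis $v_1,\dots,v_r$ of $k^r$ for which at least one of the following conditions holds.
\begin{enumerate}
\item[(I)] There is some $\delta\in\{1,-1\}$ such that $f(v_{m+i_1},\dots,v_{m+i_d})=\delta f(v_{i_1},\dots,v_{i_d})$ for all $1\leq i_1,\dots,i_d\leq m$.
\item[(II)] $f(v_i,v_{m+j},\cdot,\dots,\cdot)=0$ for all $1\leq i,j\leq m$.
\item[(III)] The restriction of $f$ to the span of $v_1,\dots,v_m$ equals $f_0+\dots+f_{d-2}$, where each $f_j$ is a sum of at most $\epsilon r^{e+1}$ $j$-terms.
\end{enumerate}
Note that a form which vanishes on a subspace of dimension $m$ satisfies (III).

We define $\gG_r$ to be the set of all $f\in S_r(\ZZ)$ whose images in $S_r(\QQ)$ and in $S_r(\FF_p)$, for all primes $p$, are not special.

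\subsection{Counting special forms}
Let $N=\binom{r+d-1}{d}$. We identify $S_r(k)$ with $k^N$ by means of the coordinates $f_{i_1\dots i_d}$ with $i_1\leq\dots\leq i_d$.

\begin{lemma}
\label{lemma:parameters}
There are an integer $D\leq\binom{r}{d}-2\epsilon r^d$ and polynomial maps $\Phi_1,\dots,\Phi_4$ from affine $D$-space to affine $N$-space, with integer coefficients, such that for every field $k$ all special forms in $S_r(k)$ belong to $\bigcup_i\Phi_i(k^D)$.
\end{lemma}
\begin{proof}
Let $f$ be special, and let $c_{i_1\dots i_d}=f(v_{i_1},\dots,v_{i_d})$, for $i_1\leq\dots\leq i_d$, be its coordinates in a basis as in the definition. The standard coordinates of $f$ are integral polynomials in the $c_{i_1\dots i_d}$ and in the $r^2$ entries of the inverse of the matrix $(v_1,\dots,v_r)$.

In case (I), for each of the two values of $\delta$, the coordinates $c_{i_1\dots i_d}$ with all indices in $\{m+1,\dots,2m\}$ are determined by the others. There are $\binom{m+d-1}{d}\geq m^d/d!$ of them.

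In case (II), the coordinates with $i_{d-1}\leq m<i_d\leq 2m$ vanish. There are $m\binom{m+d-2}{d-1}\geq m^d/d!$ of them.

In case (III) we may assume, adding zero terms, that each $f_j$ is a sum of exactly $[\epsilon r^{e+1}]$ terms. Each of the forms $a,\alpha,\beta$ in a term has at most $d-e-1$ variables, so a term depends on at most $3r^{d-e-1}$ parameters. Hence the coordinates with all indices in $\{1,\dots,m\}$, of which there are at least $m^d/d!$, are fixed integral polynomials in at most $3d\epsilon r^d$ parameters.

Leaving the remaining coordinates free we obtain four polynomial maps. Since $m^d/d!\geq(3d+3)\epsilon r^d$, the number of variables of each of them is at most
$$N-m^d/d!+3d\epsilon r^d+r^2\leq N-3\epsilon r^d+r^2.$$
Finally, $N+r^2-\binom{r}{d}=O(r^{d-1})$ because $d\geq3$, so this difference is at most $\epsilon r^d$ if $r$ is large enough.
\end{proof}

\begin{theorem}
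\label{thm:density}
For any admissible lattice $\Lambda$, the upper density of $\Lambda\setminus\gG_r$ is at most $2^{-\epsilon r^d}$.
\end{theorem}
\begin{proof}
Let $p$ be a prime. By Lemma \ref{lemma:parameters} there are at most $4p^D$ special forms in $S_r(\FF_p)$. The image of $\Lambda$ in $S_r(\FF_p)$ contains all square free forms, so it has at least $p^{\binom rd}$ elements. Therefore
\begin{equation}
\label{eq:one-prime}
\{f\in\Lambda\mid f\text{ is special modulo }p\}\quad\text{has density at most}\quad 4p^{-2\epsilon r^d}.
\end{equation}

Let $I$ be the ideal of all rational polynomials $P$ in $N$ variables such that $P\circ\Phi_i=0$ for every $i$. Its zero locus is the closure of the union of the images of the maps $\Phi_i$, so it has dimension at most $D\leq\operatorname{rk}\Lambda-2$. Let $I'$ be the image of $I$ in the ring of polynomial functions on $\Lambda\otimes\QQ$. This is an ideal whose zero locus has codimension at least two, so it is not contained in any principal prime ideal. Choose $P_1\in I$ with nonzero restriction to $\Lambda\otimes\QQ$. By prime avoidance there is some $P_2\in I$ whose restriction is nonzero and coprime to that of $P_1$. We may assume that $P_1$ and $P_2$ have integer coefficients.

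The identities $P_j\circ\Phi_i=0$ hold over $\ZZ$, and hence over any field. So if $f\in\Lambda$ is special modulo $p$ then $p$ divides $P_1(f)$ and $P_2(f)$, while if $f$ is special over $\QQ$ then all primes do. Apply (\ref{eq:one-prime}) to the primes $p\leq M$ and Theorem \ref{thm:Ekedahl} to the others, and let $M\to\infty$. We conclude that the upper density of $\Lambda\setminus\gG_r$ is at most $\sum_p4p^{-2\epsilon r^d}$. This is at most $2^{-\epsilon r^d}$ if $r$ is large enough.
\end{proof}

\section{Actions of groups of prime order}
\label{s:prime-order}

\begin{theorem}
\label{thm:prime-order}
Let $X$ be a small realization of $f\in S_r(\ZZ)$ and let $p$ be a prime. Suppose that $G=\ZZ/p$ acts effectively on $X$ and that $\dim H^2(X;\QQ)^G\geq r/2$. Then $f$ is special modulo $p$.
\end{theorem}

This section is devoted to the proof. The classes $x_1,\dots,x_r$ remain independent in $H^2(X;\FF_p)$. We identify their span $V$ with $\FF_p^r$, so that $f(v_1,\dots,v_d)=\la v_1\cdots v_d,[X]\ra$ on $V$. By (\ref{eq:small}), $V$ has codimension at most $m$ in $H^2(X;\FF_p)$, and $b_1(X;\FF_p)\leq m$.

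\subsection{Equivariant lifts}

\begin{lemma}
\label{lemma:lift}
There are a subspace $U_0\subseteq V$ of dimension at least $7m$ and a linear map $U_0\to H^2_G(X;\FF_p)$, $v\mapsto\tilde v$, such that each $\tilde v$ restricts to $v$ on $X$ and is the reduction of a class in $H^2_G(X;\ZZ)$.
\end{lemma}
\begin{proof}
Let $A=H^2(X;\ZZ)$. The torsion of $A$ is isomorphic to that of $H_1(X;\ZZ)$, so the subgroup $A[p]$ of elements killed by $p$ has dimension at most $m$. If $\gamma$ generates $G$ then $\gamma^*-1$ embeds $A/A^G$ in $A$. So the first term of the exact sequence
$$(A/A^G)[p]\to A^G/pA^G\to A/pA$$
has dimension at most $m$. Since $A^G$ has rank at least $r/2\geq 10m$, its image in $A/pA\subseteq H^2(X;\FF_p)$ has dimension at least $9m$.

Consider the integral spectral sequence of $X_G\to BG$. Since $H^3(G;\ZZ)=0$, the image $A'$ of $H^2_G(X;\ZZ)\to A$ is the kernel of
$$d_2\colon A^G\to H^2(G;H^1(X;\ZZ)).$$
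The target is a quotient of $H^1(X;\ZZ)^G$ killed by $p$, so it has dimension at most $m$. Hence the image of $A'$ in $H^2(X;\FF_p)$ has dimension at least $8m$, and its intersection $U_0$ with $V$ has dimension at least $7m$. Choose lifts of a basis of $U_0$ and extend linearly.
\end{proof}

\subsection{A localization formula}
Let $F_1,\dots,F_c$ be the connected components of $F=X^G$; we allow $c=0$. In the rest of this section cohomology has coefficients in $\FF_p$.

\begin{lemma}
\label{lemma:localization}
There are linear maps $a_i\colon U_0\to\FF_p$ and $\lambda_{ij}\colon H^{2j}(F_i)\to\FF_p$ such that for all $v_1,\dots,v_d\in U_0$
\begin{equation}
\label{eq:localization}
f(v_1,\dots,v_d)=\sum_{j=0}^{d-1}\sum_{i=1}^c\sum_{|J|=j}\lambda_{ij}\Big(\prod_{l\in J}v_l|_{F_i}\Big)\prod_{l\notin J}a_i(v_l).
\end{equation}
\end{lemma}
\begin{proof}
Since $\tilde v$ is the reduction of an integral class, (\ref{eq:kunneth}) shows that its restriction to $F_i\times BG$ is $v|_{F_i}+a_i(v)u$, for some linear map $a_i$.

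By Lemma \ref{lemma:smith} there is a linear map $\lambda\colon H^{2d+2}(F\times BG)\to\FF_p$ such that $\int\xi=\lambda(\xi|_{F\times BG})\,u$ for every $\xi\in H_G^{2d+2}(X)$. Put $\lambda_{ij}(z)=\lambda(zu^{d+1-j})$ for $z\in H^{2j}(F_i)\subseteq H^{2j}(F)$. We have
$$\int u\,\tilde v_1\cdots\tilde v_d=f(v_1,\dots,v_d)\,u.$$
Expanding the restriction of the integrand to each $F_i\times BG$ gives (\ref{eq:localization}), with $j$ running from $0$ to $d$. Since the action is effective, $F_i\neq X$, so the summands with $j=d$ vanish by (1) in Lemma \ref{lemma:support}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:prime-order}}
Apply (2) in Lemma \ref{lemma:support} to the maps $\lambda_{i,d-1}$. We obtain classes $y_i\in H^2(X)$ with $y_iy_{i'}=0$ for $i\neq i'$. Let $t$ be the dimension of their span. We distinguish two cases.

{\bf Case 1.} Suppose that $t\geq 4m$. Choose $4m$ independent classes among the $y_i$. Let $Y$ be the span of $2m$ of them, and let $Y'$ be the span of the others. Then $Y\cap Y'=0$ and $Y\cdot Y'=0$. Both $Y\cap V$ and $Y'\cap V$ have dimension at least $m$, so $f$ satisfies (II) modulo $p$.

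{\bf Case 2.} Suppose that $t<4m$. The linear map
$$\theta\colon U_0\to H^2(X),\qquad\theta(v)=\sum_ia_i(v)y_i,$$
has rank less than $4m$, so its kernel contains a subspace $U$ of dimension $m$. The part of (\ref{eq:localization}) with $j=d-1$ is
$$\sum_{k=1}^d\Big\la\theta(v_k)\prod_{l\neq k}v_l,[X]\Big\ra,$$
and this vanishes when $v_1,\dots,v_d\in U$.

Now fix $j\leq d-2$ and $i$, and let $q=[j/2]$. Let $\{z_\nu\}$ be a basis of $H^{2q}(F_i)$. Define multilinear forms $\alpha_\nu,\beta_\nu$ on $U$ by
\begin{align*}
(v_1\cdots v_q)|_{F_i}&=\sum_\nu\alpha_\nu(v_1,\dots,v_q)\,z_\nu,\\
\beta_\nu(v_{q+1},\dots,v_j)&=\lambda_{ij}\big(z_\nu\cdot(v_{q+1}\cdots v_j)|_{F_i}\big).
\end{align*}
The part of (\ref{eq:localization}) corresponding to $j$ and $i$ is the sum over $\nu$ of the $j$-terms defined by $(a_i,\alpha_\nu,\beta_\nu)$. Summing over $i$, the number of $j$-terms is
$$\dim H^{2q}(F)\leq\sum_kb_k(X;\FF_p)\leq\epsilon r^{e+1},$$
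by Lemma \ref{lemma:smith} and (\ref{eq:small}). So $f$ satisfies (III) modulo $p$, and the theorem is proved. \qed

\section{The action on rational cohomology}
\label{s:sign}

\begin{lemma}
\label{lemma:sign}
Let $X$ be a small realization of a form $f$ which is not special over $\QQ$, and let a finite group $G$ act on $X$. There is a morphism $\sigma\colon G\to\{1,-1\}$ such that every $h\in G$ acts as $\sigma(h)$ on a subspace of $H^2(X;\QQ)$ of codimension at most $6m$. Furthermore, $\deg h=\sigma(h)^d$.
\end{lemma}
\begin{proof}
Let $H=H^2(X;\QQ)$ and let $V\subseteq H$ be the span of $x_1,\dots,x_r$. All codimensions below are taken in $H$. That of $V$ is at most $m$.

Fix $h\in G$. The subspace $V'=V\cap(h^*)^{-1}V$ has codimension at most $2m$. Take a sequence $v_1,\dots,v_k\in V'$, as long as possible, such that the $2k$ vectors $v_i,h^*v_i$ are independent. We have
$$f(h^*v_{i_1},\dots,h^*v_{i_d})=\deg h\cdot f(v_{i_1},\dots,v_{i_d}).$$
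Since $f$ does not satisfy (I), it follows that $k<m$.

Let $Z$ be the span of these $2k$ vectors, and let $V''$ be a complement of $V'\cap Z$ in $V'$. It has codimension at most $4m$. By maximality, $h^*v\in\QQ v+Z$ for every $v\in V''$. So $h^*$ induces a linear map $V''\to(V''\oplus Z)/Z\simeq V''$ for which every nonzero vector is an eigenvector. This map is a scalar $\sigma(h)\in\QQ$. Then $h^*-\sigma(h)$ sends $V''$ into $Z$, so
$$E_h=\Ker(h^*-\sigma(h))$$
has codimension at most $6m$. Since $h$ has finite order, $\sigma(h)=\pm1$.

For any $h,h'\in G$ we have $E_h\cap E_{h'}\cap E_{hh'}\neq0$, because $18m<r\leq\dim H$. Hence $\sigma(hh')=\sigma(h)\sigma(h')$.

Finally, $\dim(E_h\cap V)\geq r-6m\geq m$. Since $f$ does not satisfy (III), some product of $d$ elements of $E_h\cap V$ is nonzero in $H^{2d}(X;\QQ)$. This gives $\deg h=\sigma(h)^d$.
\end{proof}

\section{Proofs of Theorems \ref{thm:realization} and \ref{thm:sharp}}
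\label{s:constructions}

In this section all manifolds are smooth, and homology has integer coefficients.

\subsection{Proof of Theorem \ref{thm:realization}}
Let $B=(\CP^d)^r\times(S^3)^s$, where $s=0$ for statement (1) and $s=r$ for statement (2). Let $x_i\in H^2(B;\ZZ)$ and $w_k\in H^3(B;\ZZ)$ be the standard generators.

Evaluating the monomials $x_{i_1}\cdots x_{i_d}$ and $x_{i_1}\cdots x_{i_{d-3}}w_kw_l$ defines a morphism from the framed bordism group $\Omega^{\rm fr}_{2d}(B)$ to $S_r(\ZZ)$ in case (1), and to $S_r(\ZZ)\times T_r(\ZZ)$ in case (2). Its image has finite index, because $\Omega^{\rm fr}_{2d}(B)\otimes\QQ\simeq H_{2d}(B;\QQ)$.

In case (1) we call the image $\Lambda_r$. It is admissible, since the coordinate inclusions $(\CP^1)^d\to B$ give a basis of the square free forms. In case (2) the image is a product $\Lambda_r\times\Lambda_r'$, because $(\CP^d)^r$ is a retract of $B$ on which the classes $w_k$ vanish.

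A monomial of degree at most $d$ in the classes $x_i,w_k$ has at most $e$ factors, so $\sum_{j\leq d}b_j(B)\leq(2r+1)^e$. The theorem therefore follows from Poincar\'e duality and the next lemma, which is standard surgery.

\begin{lemma}
Any element of $\Omega_{2d}^{\rm fr}(B)$ has a representative $X\to B$ such that $X$ is simply connected, $H_j(X)\to H_j(B)$ is an isomorphism for $j<d$, and $H_d(X)$ is free of rank at most $2b_d(B)+2$.
\end{lemma}
\begin{proof}
By surgery below the middle dimension \cite[Theorem 1.2]{W2} there is a $d$-connected representative $Y\to B$. Since $H_{d-1}(Y)\simeq H_{d-1}(B)$ is free, so is $H_d(Y)\simeq H^d(Y;\ZZ)$. The intersection form on $H_d(Y)$ is unimodular. It is alternating if $d$ is odd. If $d$ is even it has signature zero, because $Y$ is stably parallelizable. In both cases it has an isotropic direct summand $L$ of half rank.

Let $K$ be the kernel of $H_d(Y)\to H_d(B)$. Since $H_d(B)$ is free, $K_1=K\cap L$ is an isotropic direct summand of $H_d(Y)$. Its rank is at least $b_d(Y)/2-b_d(B)$.

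By the relative Hurewicz theorem $\pi_{d+1}(B,Y)$ surjects onto $K$. Choose a linear lift of $K_1$ to $\pi_{d+1}(B,Y)$. By \cite[Theorem 1.1]{W2} each $z\in K_1$ then determines a regular homotopy class of immersions $S^d\times D^d\to Y$, and any embedding in this class can be used for framed surgery over $B$. Let $\mu(z)$ be its self-intersection number \cite[Theorem 5.2]{W2}. Since $K_1$ is isotropic, $\mu$ vanishes if $d$ is even, and it is a morphism $K_1\to\ZZ/2$ if $d$ is odd. So $\mu$ vanishes on a direct summand $K_0\subseteq K_1$ of corank at most one.

As $d\geq3$ and $Y$ is simply connected, a basis of $K_0$ is represented by disjoint embeddings. Let $X$ be the result of surgery on them; it is simply connected. Since $K_0$ is a direct summand and the intersection form is unimodular, the surgeries leave the homology below degree $d$ unchanged, and $H_d(X)\simeq K_0^{\perp}/K_0$ (see the proof of \cite[Lemma 7.1]{KM}). This group is free of rank at most $2b_d(B)+2$.
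\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{lemma}
\label{lemma:equivariant-surgery}
Let $Y$ be a simply connected spin $2d$-manifold with torsion free homology. Let $\tau$ be a smooth involution of $Y$ whose fixed point set is nonempty and has codimension $4$. Suppose that $x_1,\dots,x_r\in H^2(Y;\ZZ)$ are $\tau$-invariant and define a surjection $\phi\colon H_2(Y)\to\ZZ^r$. Then the form $\la x_{i_1}\cdots x_{i_d},[Y]\ra$ is realized by a simply connected manifold $X$, with $H_2(X)\simeq\ZZ^r$ and $\sum_jb_j(X;\FF_p)\leq5\sum_jb_j(Y)$ for every $p$, which has a nontrivial smooth involution acting trivially on $H^2(X;\ZZ)$.
\end{lemma}
\begin{proof}
Represent a basis of $\Ker\phi$ by embedded $2$-spheres. By general position we may assume that they avoid $Y^\tau$, and that they and their images under $\tau$ are pairwise disjoint. Their normal bundles are trivial because $Y$ is spin. Perform surgery equivariantly on the spheres and on their images. Let $W$ be the trace and $X$ the result, so that $\tau$ extends to $W$.

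The manifold $W$ is simply connected, and $H_2(W)=H_2(Y)/\Ker\phi\simeq\ZZ^r$, with trivial action of $\tau$. Up to homotopy $W$ is obtained from $X$ by attaching cells of dimension $2d-2\geq4$. So $X$ is simply connected and $H_2(X)\simeq H_2(W)$. The classes $x_i$ extend over $W$ and restrict to a basis of $H^2(X;\ZZ)$, and their products of length $d$ take the same values on $[X]$ and on $[Y]$.

We have performed at most $2b_2(Y)$ surgeries, and each of them changes the total Betti number over any field by at most $2$.
\end{proof}

{\it Proof of (1).} Let $f=2f'$, and let $X'$ be the realization of $f'$ given by Theorem \ref{thm:realization}. Take a linear involution of $S^{2d}$ with fixed point set $S^{2d-4}$. Let $Y$ be the equivariant connected sum of $S^{2d}$ with two copies of $X'$, attached at the two points of a free orbit. The classes $(x_i,x_i)\in H^2(Y;\ZZ)$ are invariant and their form is $f$. Now apply Lemma \ref{lemma:equivariant-surgery}.

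\medskip

{\it Proof of (2).} We first claim that, given a square free form $c$ of degree $d-2$ on $\ZZ^r$, there is a simply connected spin $(2d-4)$-manifold $Z$, with torsion free homology and total Betti number $O(r^{e-1})$, carrying classes $z_1,\dots,z_r$ of degree two such that
$$\la z_{k_1}\cdots z_{k_{d-2}},[Z]\ra=c_{k_1\dots k_{d-2}}.$$
If $d=3$, take $Z=S^2$. If $d=4$, take the connected sum of $r$ copies of $S^2\times S^2$, with standard basis $a_k,a'_k$, and put $z_k=a_k+\sum_{l>k}c_{kl}a'_l$. If $d\geq5$, use Theorem \ref{thm:realization} with $d-2$ in place of $d$.

For each $i<j$ let $Z_{ij}$ be such a manifold for the form with coordinates $f_{ijk_1\dots k_{d-2}}$, and let $Y_{ij}=S^2\times S^2\times Z_{ij}$. On $Y_{ij}$, let $x_i$ and $x_j$ be the generators coming from the two spheres, let $x_k=z_k$ for $k>j$, and let all other $x_k$ be zero. The resulting form has the same coordinates as $f$ on the sets of $d$ distinct indices whose two smallest elements are $i$ and $j$, and all its other coordinates vanish. Let $\tau$ act on $Y_{ij}$ by rotating both spheres through the angle $\pi$.

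For each $k$ let $Y_k=S^2\times S^{2d-2}$. On $Y_k$, let $x_k$ generate $H^2$ and let the other classes be zero. Let $\tau$ act linearly on the second factor, with fixed point set $S^{2d-6}$.

All these involutions act trivially on $H^2$, and their fixed point sets have codimension $4$ and positive dimension. So we may form the oriented equivariant connected sum $Y$ of all the manifolds $Y_{ij}$ and $Y_k$ at fixed points. The classes $x_k$ on the summands define invariant classes on $Y$ whose form is $f$. The summands $Y_k$ make $\phi$ surjective, and $\sum_jb_j(Y)=O(r^{e+1})$. Lemma \ref{lemma:equivariant-surgery} completes the proof. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:asymmetric}}
\label{s:proof-main}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\gG_r$ be as in Section \ref{s:special}. Statement (1) is Theorem \ref{thm:density}.

To prove (2), let a finite group $G$ act effectively on a small realization $X$ of $f\in\gG_r$. Let $\sigma\colon G\to\{1,-1\}$ be given by Lemma \ref{lemma:sign}. If $\Ker\sigma$ were nontrivial, it would contain an element of some prime order $p$. This element would fix a subspace of $H^2(X;\QQ)$ of dimension at least $r-6m\geq r/2$. By Theorem \ref{thm:prime-order}, $f$ would be special modulo $p$, contradicting $f\in\gG_r$.

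So $\sigma$ is injective and $|G|\leq2$. The last assertion follows from Lemma \ref{lemma:sign}, since $6m\leq3r/10$. \qed

\subsection{Proof of Theorem \ref{thm:asymmetric}}
Call $g\in T_r(\QQ)$ {\it degenerate} if there are subspaces $V',W'\subseteq\QQ^r$ of dimension $m$ such that $g$ vanishes on $(V')^{d-3}\times(W')^2$. Take a basis adapted to $V'$ for the first $d-3$ variables, and a basis adapted to $W'$ for the last two. Since $d\geq4$, at least $m\binom m2$ of the coordinates of $g$ in these bases vanish. So all degenerate forms lie in the image of a polynomial map in at most
$$\dim T_r(\QQ)-m\binom m2+2r^2$$
variables. For large enough $r$ this number is smaller than $\dim T_r(\QQ)$. Hence there is a nonzero polynomial $Q$ vanishing on all degenerate forms.

Let $f\in\gG_r$, let $X$ be a small realization of $(f,g)$, and suppose that $X$ is not asymmetric. We prove that $g$ is degenerate.

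By Theorem \ref{thm:main}, $X$ has an involution $h$ of degree $(-1)^d$ which acts as $-1$ on an $m$-dimensional subspace $V'$ of the rational span of $x_1,\dots,x_r$. One of the two eigenspaces of $h^*$ in $H^3(X;\QQ)$ has dimension at least $r/2$, and the span of $w_1,\dots,w_r$ has codimension at most $m$. So this span contains an $m$-dimensional subspace $W'$ on which $h^*$ is either $1$ or $-1$.

Take $v_1,\dots,v_{d-3}\in V'$ and $w,w'\in W'$, and let $\xi=v_1\cdots v_{d-3}ww'\in H^{2d}(X;\QQ)$. Computing factor by factor we get $h^*\xi=(-1)^{d-3}\xi$. On the other hand $h^*\xi=(-1)^d\xi$, because $\deg h=(-1)^d$. Hence $\xi=0$. So $g$ is degenerate and $Q(g)=0$, which proves the theorem. \qed

\end{document}
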